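\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sine}{\mathsf{Sine}_1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Otwo}{O_2(n^{-1/2})}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\argmin}{arg\,min}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
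\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Universality for Hessians at empirical risk minimizers]
{Local law and GOE universality for Hessians at empirical risk minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Experiments indicate that the eigenvalue spacings of the loss Hessian of a
trained model follow the Gaussian orthogonal ensemble (GOE). Existing
universality theorems do not explain this, because the Hessian is evaluated at
a parameter fitted to the same data from which it is built.

This paper proves GOE universality for smooth convex empirical risk
minimization with a linear predictor, when the sample size is proportional to
the dimension $n$ and the covariates have i.i.d.\ sub-Gaussian entries. The
Hessian at the minimizer obeys a local law in the bulk down to the optimal
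scale, and its bulk eigenvectors are delocalized. All its local correlation
functions converge to those of the GOE at every bulk energy outside a set of
measure $n^{-1+\delta}$, for any $\delta>0$.

As an application, the empirical distribution of the spacing ratios of a single
fitted logistic regression Hessian converges to the GOE law.

The proof rests on the fact that refitting after the deletion of a sample or a
predictor is a small perturbation in a norm weighted by the absolute value of
the resolvent.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview and main results}
Given $m\asymp n$ samples $(x_i,y_i)\in\R^n\times\R$, consider the estimator
\begin{equation}\label{eq:erm}
\hat\theta=\argmin_{\theta\in\R^n}\cL(\theta),\qquad
\cL(\theta)=\sum_{i\le m}\ell(x_i^\top\theta,y_i)+\frac\lambda2\norm\theta^2 .
\end{equation}
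Let $X$ have rows $x_i^\top$. The Hessian $\nabla^2\cL(\hat\theta)$ equals
$H+\lambda I$, where
\begin{equation}\label{eq:H}
H=X^\top DX,\qquad D=\diag(d),\qquad d_i=\ell''(x_i^\top\hat\theta,y_i).
\end{equation}
For a negative log-likelihood, $H$ is the observed Fisher information.

Baskerville, Granziol and Keating \cite{BGK} computed the Hessian spectra of
softmax regressions and neural networks. The global spectra varied with the
model, but the spacings and spacing ratios agreed with the GOE, also after
training and on the training data. Consequences of such local random matrix
behavior were then derived in \cite{BKMNG}, where it is taken as a hypothesis.
This raises the question of proving that a Hessian has GOE statistics
\emph{after training}. To our knowledge the question has been open for every
non-quadratic loss, even for logistic regression with Gaussian covariates.

The obstacle is that each weight $d_i$ depends on all of $X$. Deleting one
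sample changes each remaining weight by about $n^{-1/2}$. Besides a rank one
term, $H$ therefore changes by a full rank matrix whose norm is about $\sqrt n$
times the eigenvalue spacing.

We answer the question for smooth convex losses and i.i.d.\ sub-Gaussian
covariates. Let $\rho$ be the deformed Marchenko--Pastur density associated
with the law of $d_1$, and let $s$ be the corresponding Stieltjes transform.
\begin{enumerate}
\item[(R1)] (\emph{Local law}). Theorem \ref{thm:local} shows that for $E$ in
the bulk, $\eta\ge n^{-1+\gamma}$ and $z=E+\ii\eta$,
\[
\max_j\big|(H-z)^{-1}_{jj}-s(z)\big|\le n^{\eps}(n\eta)^{-1/2}
\]
with overwhelming probability. Unit eigenvectors in the bulk have entries of
size at most $n^{-1/2+\eps}$.
\item[(R2)] (\emph{Universality}). Theorem \ref{thm:univ} shows that the
eigenvalues of $n\rho(E)(H-E)$ converge to the GOE bulk process $\Sine$,
together with all correlation functions. This holds uniformly over bulk
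energies outside a deterministic set of measure $n^{-1+\delta}$.
\end{enumerate}
Here $\gamma,\eps,\delta>0$ are arbitrary. No density and no moment matching
beyond the variance are required of the covariates, so random signs are
allowed.

Our results concern one linear predictor and isotropic covariates. The
multi-class and multilayer models of \cite{BGK}, correlated covariates and the
spectral edges are not treated. We also do not remove the exceptional set in
(R2).

\subsection{Applications}
The statistic that \cite{BGK} computes from a single Hessian is the histogram
of ratios of consecutive spacings. Theorem \ref{thm:ratio} gives a law of large
numbers for it, with the GOE limit. Theorem \ref{thm:logit} applies this to
ridge-penalized logistic regression at every aspect ratio, and to the
unpenalized maximum likelihood estimator (MLE) whenever its norm is
$O(\sqrt n)$.

\subsection{Proof techniques}
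We follow the three-step strategy described in \cite{EY}: a local law, an
analysis of ensembles with a small Gaussian component, and a comparison. The
dependence of $D$ on $X$ affects each step.

For the local law we measure a perturbation $A$ by $\norm{R^{1/2}AR^{1/2}}$,
where $R=|H-z|^{-1}$. Leave-one-out expansions as in \cite{ElK,SC} show that
the change of $d$ under the deletion of a row or column is linear in the
deleted vector, up to a scalar factor and an error $n^{-1/2}$ in $\ell_2$. A
matrix Khintchine inequality and a Schur product bound then give the size
$(n\eta)^{-1/2}$ for the resulting change of $H$ (Lemma \ref{lem:diag}). This
is small on all scales above the spacing. The estimate is closed by an
induction on scales, as in \cite{BKY}, with one more sample deleted at each
step. The integral representation we use for $R$ is of the kind used in
\cite{CES}.

For the comparison we use the short-time continuity argument of \cite{BY}. It
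needs three derivatives in an entry $X_{ij}$, including the effect of
refitting. The technique of combining a third order comparison with delocalized
derivatives, obtained by recursively deleting indices, appears in \cite{Han}
for first order methods. Here entrywise bounds do not suffice, and we also show
that the derivatives of $d$ have the linear structure just described.

For the Gaussian component, we approximate $D$ to accuracy $n^{-4}$ by ten
steps of an iteration that accesses the Gaussian matrix only through
matrix-vector products. Conditioning as in \cite{Bol,BM} then decouples $D$
from this matrix, up to bounded rank. Finally, a congruence converts the
rectangular Gaussian noise into additive GOE noise, to which the theorem of
Landon, Sosoe and Yau \cite{LSY} applies. The mean-field equations for
$\hat\theta$ are never used.

\subsection{Further related literature}
Liao and Mahoney \cite{LM} found the limiting spectrum and the outliers of
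$X^\top DX$ at a parameter chosen independently of the data; see \cite{BGHJ}
for mixture models. The closest work is that of Asgari, Montanari and Saeed
\cite{AMS}, who obtain the limiting spectral distribution at the minimizer for
Gaussian covariates, in the broader class of multi-index models. Montanari and
Wang \cite{MW} describe the bulk and the outliers along gradient descent. These
results concern the macroscopic scale.

On small scales, bulk universality for sample covariance matrices, which is the
case of the squared loss, was proved in \cite{ESYY,TV,PY}. Dyson Brownian
motion for covariance matrices with deterministic initial data is studied in
\cite{Yang}. Local laws for much more general covariance matrices are given in
\cite{KY,FMPW,MM}. They require independent rank one summands, which
\eqref{eq:H} does not have.

\subsection{Organization}
Section \ref{sec:main} states the main results and Section \ref{sec:app} the
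application. Section \ref{sec:univ} reduces universality to three estimates,
which are proved in Sections \ref{sec:weights} and \ref{sec:est} together with
the local law. Section \ref{sec:appproof} proves the results of Section
\ref{sec:app}. Appendix \ref{sec:aux} contains standard inequalities and a
stability lemma.

\subsection{Notation}
We write $\norm\cdot$ for the Euclidean and operator norms, $\norm\cdot_F$ for
the Frobenius norm, $\circ$ for the entrywise product, and $\preceq$ for the
order of quadratic forms. Derivatives of $\ell$ are taken in its first
argument, and act entrywise on vectors. The constants $c,C>0$ do not depend on
$n$.

An event holds \emph{with overwhelming probability} (w.o.p.) if its complement
has probability $O(n^{-p})$ for every $p$. We write $a\prec b$ or
$a=O_\prec(b)$ if $|a|\le n^\eps b$ w.o.p.\ for every $\eps>0$. These bounds
are uniform in indices and spectral parameters. Since resolvents are
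$n^2$-Lipschitz on $\im z\ge1/n$, a net makes our resolvent bounds simultaneous
in $z$. The symbol $\Otwo$ denotes a vector of norm $O_\prec(n^{-1/2})$. A
random vector of length $O(n)$ is \emph{standard} if its entries are
independent and centered, with variance $1/n$ and sub-Gaussian norm
$O(n^{-1/2})$. A \emph{Gaussian matrix} is an $m\times n$ matrix with i.i.d.\
$\mathcal N(0,1/n)$ entries.

\section{The Hessian at the minimizer}\label{sec:main}

\subsection{Formal setup and examples}
Let $y=X\theta_*+\xi$ with $\theta_*$ deterministic. Fix $K\ge2$ and a sequence
$1\le\Lambda=n^{o(1)}$. A \emph{model} is a choice of the following objects,
which may depend on $n$.
\begin{enumerate}
\item[(A1)] $1/K\le m/n\le K$ and $\norm{\theta_*}_\infty\le K$. The entries of
$\sqrt nX$ are i.i.d.\ with mean $0$, variance $1$ and sub-Gaussian norm at
most $K$.
\item[(A2)] The $\xi_i$ are i.i.d., independent of $X$, with sub-exponential
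norm at most $K$ and a positive density $f\in C^3(\R)$ such that
\[
\int\frac{f^{(a)}(x+h)^2}{f(x)}\dd x\le K^ae^{Kh^2},
\qquad a=0,1,2,3,\quad h\in\R .
\]
\item[(A3)] The loss is measurable and $C^6$ in its first argument, with
$1/\Lambda\le\ell''\le K$, $|\ell^{(k)}|\le K$ for $3\le k\le6$, and
$|\ell'(0,y)|\le K(1+|y|)$.
\item[(A4)] $0\le\lambda\le K$, and either $\lambda\ge1/K$ or $m/n\ge1+1/K$.
\end{enumerate}
All estimates are uniform over models with the same $(K,\Lambda)$. The
minimizer in \eqref{eq:erm} is unique w.o.p.; otherwise we set $\hat\theta=0$.

Gaussian noise satisfies (A2) by direct integration. Logistic noise satisfies
it because $|f^{(a)}|\le Cf$ and $|f(x+h)/f(x)-1|\le e^{|h|}-1$. No continuity
in $y$ is required of $\ell$, so the loss may use only $\sgn y$. Thus the setup
includes classification as well as regression. The vanishing curvature of the
logistic loss is dealt with in Section \ref{sec:app}.

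Define the measures $\hat\nu=n^{-1}\sum_{i\le m}\delta_{d_i}$ and
$\nu=\E\hat\nu$, and put
\[
g_\nu(w)=-\frac1w+\int\frac{x}{1+xw}\,\nu(\mathrm dx).
\]
We recall some facts from \cite{SB,SCh}, valid for any finite measure $\nu$ on
$[0,K]$. For $z\in\C_+$, the equation $g_\nu(s)=z$ has a unique solution
$s=s_\nu(z)\in\C_+$. It is the Stieltjes transform of a probability measure on
$[0,C]$ that depends weakly continuously on $\nu$. This measure has an atom of
mass $(1-\nu((0,K]))_+$ at zero. The function $s$ extends continuously to
$(0,\infty)$, where the measure has density $\rho=\pi^{-1}\im s$. For
$\kappa>0$, the \emph{bulk} is
\[
\cB_\kappa=\cB_\kappa(\nu)=\{E\ge\kappa:\rho(E)\ge\kappa\}.
\]

\subsection{Local law}
Let $G(z)=(H-z)^{-1}$.

\begin{theorem}\label{thm:local}
Assume (A1)--(A4) and fix $\kappa,\gamma>0$. Uniformly in $z=E+\ii\eta$ with
$E\in\cB_\kappa$ and $n^{-1+\gamma}\le\eta\le1$,
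\[
\max_{j\le n}|G_{jj}(z)-s(z)|
+\max_{i\le m}\Big|x_i^\top G(z)x_i-\frac{s(z)}{1+d_is(z)}\Big|
\prec\frac1{\sqrt{n\eta}} .
\]
Moreover, $\norm v_\infty+\norm{Xv}_\infty\prec n^{-1/2}$ simultaneously for
all unit eigenvectors $v$ of $H$ with eigenvalue in $\cB_\kappa$.
\end{theorem}

\subsection{Universality}
Let $\mu_1\ge\dots\ge\mu_n$ be the eigenvalues of $H$. Let $\Sine$ be the bulk
scaling limit of the GOE with unit intensity, and $\varrho_k$ its $k$-point
correlation function. For $O\in C_c(\R^k)$ put
\[
\mathsf{err}_O(E)=\bigg|\E\sum_{a_1,\dots,a_k\text{ distinct}}
O\Big(\big(n\rho(E)(\mu_{a_l}-E)\big)_{l\le k}\Big)-\int O\varrho_k\bigg| .
\]

\begin{theorem}\label{thm:univ}
Assume (A1)--(A4) and fix $\kappa,\delta>0$. There are deterministic sets
$\cE_n$ of Lebesgue measure at most $n^{-1+\delta}$ such that, for all $k$ and
$O\in C_c(\R^k)$,
\[
\sup_{E\in\cB_\kappa\setminus\cE_n}\mathsf{err}_O(E)\to0 .
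\]
Moreover, $|I_n|^{-1}\int_{I_n}\mathsf{err}_O(E)\dd E\to0$ for all intervals
$I_n\subset\cB_\kappa$ of length at least $n^{-1+\delta}$.
\end{theorem}

The second assertion is the form of bulk universality proved for the squared
loss in \cite{PY}, with the same window length. The process $\Sine$ is Pfaffian
with a bounded kernel that vanishes at infinity \cite{Meh}. It is therefore
determined by its correlation functions, and it is mixing under translations.
In particular, the first assertion gives convergence in law of the rescaled
point process.

\section{Application: spacing ratios in logistic regression}\label{sec:app}

Let $N=\min(m,n)$. For $1<a<N$ define
\[
\mathfrak r_a=\frac{\min(\mu_{a-1}-\mu_a,\ \mu_a-\mu_{a+1})}
{\max(\mu_{a-1}-\mu_a,\ \mu_a-\mu_{a+1})},
\]
with $0/0=0$, and set $\mathfrak r_1=\mathfrak r_N=0$. Define $\mathfrak r(x)$
in the same way for a point $x$ of $\Sine$. For $\varphi\in C[0,1]$, let
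$c_\varphi=\E\sum_{x\in\Sine\cap[0,1]}\varphi(\mathfrak r(x))$.

\begin{theorem}\label{thm:ratio}
Assume (A1)--(A4) and
\begin{equation}\label{eq:tight}
\lim_{\eps\downarrow0}\limsup_{n\to\infty}\Prob(d_1\le\eps)=0 .
\end{equation}
Then for every $\varphi\in C[0,1]$,
\begin{equation}\label{eq:lln}
\frac1N\sum_{a\le N}\varphi(\mathfrak r_a)\to c_\varphi
\quad\text{in probability.}
\end{equation}
\end{theorem}

Now let $\xi_i$ be standard logistic and $\ell(u,y)=\log(1+e^{-u\sgn y})$. The
labels $\sgn y_i$ then follow the logistic model with parameter $\theta_*$.

\begin{theorem}\label{thm:logit}
Consider logistic regression under (A1), and assume one of the following.
\begin{enumerate}
\item $1/K\le\lambda\le K$.
\item $\lambda=0$, $m/n\ge1+1/K$, and with probability tending to one the MLE
exists and satisfies $\norm{\hat\theta}\le K\sqrt n$.
\end{enumerate}
Then, with probability tending to one, $H$ equals the matrix \eqref{eq:H} of a
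model on the same data that satisfies (A1)--(A4) and \eqref{eq:tight}. In
particular, \eqref{eq:lln} holds.
\end{theorem}

With $\rho$ and $\cB_\kappa$ taken from that model, convergence in law to
$\Sine$ carries over as well, and delocalization holds with probability tending
to one. For Gaussian covariates, the norm bound in (2) holds in the interior of
the region where the MLE exists \cite{SC}.

\section{Proof of Theorem \ref{thm:univ} via weighted estimates}\label{sec:univ}

Write $u=X\hat\theta$, $r=\ell'(u,y)$ and $\dot d=\ell'''(u,y)$. By (A3), (A4)
and Lemma \ref{lem:std}(i), w.o.p.\ $\cL$ is $(c/\Lambda)$-strongly convex, and
it remains so after a row or a column of $X$ is deleted. Evaluating the
gradient at zero gives
\begin{equation}\label{eq:crude}
\norm{\hat\theta}+\norm r\prec\sqrt n,\qquad\norm{(H+\lambda)^{-1}}\prec1 .
\end{equation}
Replacing $\lambda$ by $\max(\lambda,n^{-10})$ therefore changes $d$ and $H$ by
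$O_\prec(n^{-9})$. By Lemma \ref{lem:stab}(iii), this does not affect Theorems
\ref{thm:local} and \ref{thm:univ}. In Sections \ref{sec:univ}--\ref{sec:est}
we assume $\lambda\ge n^{-10}$.

\subsection{A weighted norm}
Fix $E\in\cB_\kappa$ and $\psi\in C_c^\infty(\R)$. For real symmetric matrices
$M,A$ and $R\succeq0$, define $G_M(z)=(M-z)^{-1}$ and
\begin{gather*}
R_\eta(M)=\big((M-E)^2+\eta^2\big)^{-1/2},\qquad
\norm A_R=\norm{R^{1/2}AR^{1/2}},\\
T(M)=\tr\psi\big(n\rho_0(M-E)\big).
\end{gather*}
Here $\rho_0\in[c,C]$ is deterministic. Note that $R\preceq aR'$ implies
$\norm A_R\le a\norm A_{R'}$.

\begin{lemma}\label{lem:R}
Let $1/n\le\eta\le1$ and $R=R_\eta(M)$.
\begin{enumerate}
\item[(i)] $R\preceq\max(1,\eta'/\eta)R_{\eta'}(M)$ for $\eta'>0$, and
\[
R\preceq2I+5\int_\eta^1\im G_M(E+\ii\eta')\,\frac{\mathrm d\eta'}{\eta'} .
\]
\item[(ii)] Let $\norm M\le C$ and $\norm A_R\le1/2$. At every $z=E+\ii\eta'$
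with $\eta'\ge\eta$ we have $G_{M+A}-G_M=R^{1/2}BR^{1/2}$ with
$\norm B\le2\norm A_R$. Moreover, $R_\eta(M+A)\preceq C(\log n)R$.
\item[(iii)] Let $\eta=1/n$. For $0\le k\le3$, the $k$-th derivative of $T$
satisfies
\[
|T^{(k)}(M)[A_1,\dots,A_k]|\le C\,\frac{\tr R}n\prod_{l\le k}\norm{A_l}_R .
\]
Under the hypotheses of (ii),
$|T(M+A)-T(M)|\le C(\log n)^2\norm A_R\tr R/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims in (i) are scalar inequalities. For the second, let
$a=\max(\eta,|x|)$. If $a>1/2$, then $(x^2+\eta^2)^{-1/2}\le2$. Otherwise
$\int_a^{2a}(x^2+\eta'^2)^{-1}\dd\eta'\ge1/(5a)$.

For (ii), write $G_M=R^{1/2}UR^{1/2}$ with $\norm U\le1$ and sum the resolvent
series. This also gives $\im G_{M+A}\preceq2R$, and the last claim follows from
(i) and $I\preceq CR$.

For (iii), take a compactly supported extension $\tilde\psi$ of $\psi$ to $\C$
with $|\bar\partial\tilde\psi(\zeta)|\le C|\im\zeta|^4$. The Helffer--Sj\"ostrand
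formula reads
\[
T(M)=\frac1{\pi n\rho_0}\int_\C\bar\partial\tilde\psi(\zeta)\,
\tr G_M\Big(E+\frac\zeta{n\rho_0}\Big)\dd^2\zeta .
\]
Here $G_M=R^{1/2}UR^{1/2}$, where $U$ commutes with $R$ and
$\norm U\le C/|\im\zeta|$. Hence
$|\tr(G_M^2A_1G_M\cdots G_MA_k)|\le\norm U^{k+1}\tr R\prod_l\norm{A_l}_R$,
which proves the first claim. For the second, integrate the case $k=1$ along
the segment from $M$ to $M+A$ and use (ii).
\end{proof}

\subsection{Three estimates}
We need the local law for slightly more general matrices. Fix
$\gamma\in(0,1/2]$. An \emph{extended model} is a model together with standard
vectors $x_i^0,x_i^1\in\R^n$ and a function $b:[1/\Lambda,K]\to\R$. We require
that the quadruples $(x_i,\xi_i,x_i^0,x_i^1)$ are i.i.d.\ over $i$, and that
\[
\beta:=\sup|b|+\mathrm{Lip}(b)\le n^{-1/2+3\gamma/4}.
\]
The vectors $x_i^0,x_i^1$ may depend on $(x_i,\xi_i)$ and on each other. Put
$\tilde x_i=x_i^0+b(d_i)x_i^1$ and
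$\tilde H=\sum_id_i\tilde x_i\tilde x_i^\top$. The choice $x_i^0=x_i$, $b=0$
gives $\tilde H=H$.

\begin{proposition}\label{prop:local}
Let $\Psi=(n\eta)^{-1/2}+\beta+\beta/(\sqrt n\,\eta)$ and
$\tilde G=G_{\tilde H}(z)$. Uniformly in $z=E+\ii\eta$ with $E\in\cB_\kappa$
and $n^{-1+\gamma}\le\eta\le1$,
\[
\Big|\frac1n\tr\tilde G-s\Big|
+\max_i\Big|\tilde x_i^\top\tilde G\tilde x_i-\frac s{1+d_is}\Big|
\prec\Psi\le3n^{-\gamma/4}.
\]
\end{proposition}

Next fix $i,j$. Let $d(\sigma)$ and $H(\sigma)$ be obtained by refitting with
the matrix $X+\sigma e_ie_j^\top$ and the same $y$. Put
$\sigma_n=n^{-1/2}\log n$.

\begin{proposition}\label{prop:der}
Uniformly in $i,j$ and $E\in\cB_\kappa$,
\[
\sup_{|\sigma|\le\sigma_n}\max_{1\le k\le3}\norm{\partial_\sigma^kd(\sigma)}\prec1,
\qquad
\sup_{|\sigma|\le\sigma_n}\max_{0\le k\le3}|\partial_\sigma^kT(H(\sigma))|\prec1 .
\]
For all $(X,y)$, the same derivatives at $\sigma=0$ are bounded by
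$(n+\norm X+\norm y)^C$.
\end{proposition}

Let $\mathfrak m_p=\E\big(\sum_{x\in\Sine}\psi(x)\big)^p$.

\begin{proposition}\label{prop:gauss}
Let $E\in\cB_\kappa$, $\rho_0=\rho(E)+o(1)$ and
$n^{-1+9\gamma/8}\le t\le n^{-9/10}$. Let $Y$ be a deterministic $m\times n$
matrix with $\norm Y\le C$ such that
\begin{equation}\label{eq:regular}
\big|n^{-1}\tr G_{Y^\top Y}(z)-s(z)\big|\le n^{-\gamma/8}
\end{equation}
whenever $|\operatorname{Re}z-E|\le c$ and $n^{-1+\gamma}\le\im z\le1/2$. If
$Z$ is a Gaussian matrix, then for every $p$, uniformly in $E$ and $Y$,
\[
\E\,T\big((Y+\sqrt tZ)^\top(Y+\sqrt tZ)\big)^p\to\mathfrak m_p .
\]
\end{proposition}

The three propositions are proved in Section \ref{sec:est}.

\subsection{Proof of Theorem \ref{thm:univ}}
We may assume $\delta\le1/10$. Set
\[
\gamma=\delta/10,\qquad\tau=n^{-1+5\gamma/4},\qquad\rho_0=\rho(E).
\]
We will show that $\E T(H)^p\to\mathfrak m_p$ for all $p$ and $\psi$, uniformly
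outside a set $\cE_n$ that does not depend on $p$ or $\psi$. Polarization then
gives the mixed moments of linear statistics, inclusion--exclusion gives the
first assertion for product functions $O$, and uniform approximation gives it
in general. By Theorem \ref{thm:local}, the number of eigenvalues within $C/n$
of $E$ is $O_\prec(1)$, so $\mathsf{err}_O(E)\le n^\eps$ on all of
$\cB_\kappa$. The second assertion thus follows from the first, applied with
$\delta/2$.

\medskip\noindent(\textbf{Step 1}: adding a Gaussian component).
Let $Z$ be an independent Gaussian matrix and $X_t=\sqrt{1-t}\,X+\sqrt tZ$ for
$0\le t\le\tau$. With responses $X_t\theta_*+\xi$, this is again a model, with
a larger $K$. Denote its mean weight measure by $\nu_t$.

Let $F(X,y)$ be a function whose derivatives of order at most three in each
$X_{ij}$ are bounded by $(n+\norm X+\norm y)^C$. Suppose that, in each of these
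models,
\[
F_{ij}^*:=\sup_{|\sigma|\le\sigma_n}\max_{k\le3}
|\partial_{ij}^kF(X_t+\sigma e_ie_j^\top,y)|\prec1 .
\]
Put $\Phi(X)=\int F(X,y)\prod_kf(y_k-x_k^\top\theta_*)\dd y$. By (A2), the
bound $|\theta_{*j}|\le K$ and the Cauchy--Schwarz inequality, we may
differentiate under the integral. The derivatives of $\Phi$ are bounded by
$(n+\norm X)^C$, and
\[
\sup_{|\sigma|\le\sigma_n}|\partial_{ij}^3\Phi(X_t+\sigma e_ie_j^\top)|
\le C\,\E[(F_{ij}^*)^2\mid X_t]^{1/2}.
\]
The right side has expectation at most $n^\eps$. Gaussian integration by parts
gives
\[
\frac{\mathrm d}{\mathrm dt}\E\Phi(X_t)=\frac1{2(1-t)}\sum_{i,j}
\E\Big[\frac1n\partial_{ij}^2\Phi(X_t)-(X_t)_{ij}\partial_{ij}\Phi(X_t)\Big].
\]
Expand each summand in the entry $(X_t)_{ij}$ around zero. This entry has mean
$0$ and variance $1/n$, so only the remainder involving $\partial_{ij}^3\Phi$
survives. As $|(X_t)_{ij}|\le\sigma_n$ w.o.p., each summand is
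$O(n^{-3/2+\eps})$. Therefore
\begin{equation}\label{eq:compare}
|\E\Phi(X_t)-\E\Phi(X)|\le C\tau n^{1/2+\eps}\le n^{-1/4}.
\end{equation}

By the first bound of Proposition \ref{prop:der}, this applies to
$F=\int\varphi\dd\hat\nu$, uniformly in $\norm\varphi_{C^3}\le1$. Lemma
\ref{lem:stab}(iii) then gives $E\in\cB_{\kappa/2}(\nu_t)$ and
$s_{\nu_t}(E)=s(E)+o(1)$. By the second bound of Proposition \ref{prop:der},
\eqref{eq:compare} now applies to $F=T(H)^p$. It is thus enough to treat the
model $X_\tau$. From here on, $y,\hat\theta,u,r,d,H$ refer to that model.

\medskip\noindent(\textbf{Step 2}: decoupling the weights).
Put $A=\sqrt{1-\tau}\,X$, $\theta^0=0$ and $r^0=0$. For $k\ge0$ define
\begin{align*}
\theta^{k+1}&=\argmin_\theta\Big\{\sum_i
\ell\big((A\theta+\sqrt\tau Z\theta^k)_i,y_i\big)
+\sqrt\tau\,\theta^\top Z^\top r^k+\frac\lambda2\norm\theta^2\Big\},\\
u^{k+1}&=A\theta^{k+1}+\sqrt\tau Z\theta^k,\qquad r^{k+1}=\ell'(u^{k+1},y).
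\end{align*}
Let $\mathsf e_k=\norm{\theta^k-\hat\theta}+\norm{r^k-r}$. Since
$(A+\sqrt\tau Z)^\top r+\lambda\hat\theta=0$, the gradient of this objective at
$\hat\theta$ has norm at most $C\sqrt\tau\,\mathsf e_k$ w.o.p. Strong convexity
gives $\mathsf e_{k+1}+\norm{u^{k+1}-u}\prec\sqrt\tau\,\mathsf e_k$. By
\eqref{eq:crude}, the matrix $\bar D=\diag\ell''(u^{10},y)$ satisfies
\begin{equation}\label{eq:Dbar}
\norm{\bar D-D}\prec\tau^5\sqrt n\le n^{-4}.
\end{equation}

Let $\cF$ be generated by $X,\xi,Z\theta_*$ and the products
$Z\theta^k,Z^\top r^k$ for $k\le9$. Then $\bar D$ is $\cF$-measurable. Let $P$
be the orthogonal projection onto the span of
$\theta_*,\theta^0,\dots,\theta^9$, and $Q$ the one onto the span of
$r^0,\dots,r^9$. Define
\[
\Pi(M)=M-Q^\perp MP^\perp=MP+QMP^\perp ,
\]
a matrix of rank at most $21$. Each vector by which $Z$ or $Z^\top$ is
multiplied is determined by $X,\xi$ and the earlier products. Thus each product
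reveals linear functionals of a conditionally Gaussian matrix. By successive
conditioning \cite{Bol,BM}, $\Pi(Z)$ is $\cF$-measurable, and given $\cF$ the
matrix $Q^\perp ZP^\perp$ has the law of $Q^\perp Z'P^\perp$, where $Z'$ is an
independent Gaussian matrix. Consequently $\tilde Z=Q^\perp ZP^\perp+\Pi(Z')$
is a Gaussian matrix independent of $\cF$. Set
\begin{equation}\label{eq:Xplus}
X^+=X_\tau+\sqrt\tau\,\Pi(Z')=A+\sqrt\tau\,\Pi(Z)+\sqrt\tau\tilde Z,
\qquad H^+=(X^+)^\top\bar DX^+ .
\end{equation}

\medskip\noindent(\textbf{Step 3}: replacing $H$ by $H^+$).
Let $R=R_{1/n}(H)$, which depends on $E$, and define
\[
\Gamma(E)=\tr(PR)+\tr\big(Q\bar DX_\tau RX_\tau^\top\bar D\big).
\]
Choose $C_0$ with $\cB_\kappa\subset[0,C_0]$. Since
$\int_0^{C_0}R\dd E\preceq C(\log n)I$ and $P,Q$ have bounded rank, we have
$\int_0^{C_0}\E\Gamma(E)\dd E\le C\log n$. Hence
\[
\cE_n=\{E\in[0,C_0]:\E\Gamma(E)>n^{1-\delta/2}\}
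\]
has measure at most $n^{-1+\delta}$ for large $n$. Fix
$E\in\cB_\kappa\setminus\cE_n$. Then $\Gamma\le n^{1-\delta/4}$, and so
$\tau\Gamma\le n^{-\delta/8}$, with probability at least $1-n^{-\delta/4}$.

Proposition \ref{prop:local} and Lemma \ref{lem:R}(i) give $\tr R\prec n$. As
$Z'$ is independent of the other matrices,
\[
\norm{R^{1/2}X_\tau^\top\bar DZ'P}_F^2+\norm{QZ'P^\perp R^{1/2}}_F^2
\prec\tr R/n\prec1 .
\]
Also $\norm{PR^{1/2}}^2+\norm{R^{1/2}X_\tau^\top\bar DQ}^2\le\Gamma$. It
follows that
\[
\norm{R^{1/2}X_\tau^\top\bar D\,\Pi(Z')R^{1/2}}\prec\sqrt\Gamma,\qquad
\norm{\Pi(Z')R^{1/2}}^2\prec1+\Gamma .
\]
Expanding \eqref{eq:Xplus} and using \eqref{eq:Dbar}, we obtain
\[
\norm{H^+-H}_R\prec\sqrt{\tau\Gamma}+\tau(1+\Gamma).
\]
By Lemma \ref{lem:R}(iii), $|T(H^+)-T(H)|\le n^{-\delta/20}$ with probability
at least $1-2n^{-\delta/4}$. Moreover $T(H)\prec1$. Since $H^+-H$ has bounded
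rank up to an error $O_\prec(n^{-4})$, interlacing gives $T(H^+)\prec1$. Both
variables are always $O(n)$, so $\E T(H^+)^p-\E T(H)^p\to0$.

\medskip\noindent(\textbf{Step 4}: the statistics of $H^+$).
Let $t=\tau/(2\Lambda)$, so that $\tau\bar D-t\succeq tI$. Let $Z_1,Z_2$ be
further independent Gaussian matrices. By \eqref{eq:Xplus}, given $\cF$ the
matrix $\bar D^{1/2}X^+$ has the law of $Y+\sqrt tZ_2$, where
\[
Y=\bar D^{1/2}\big(A+\sqrt\tau\,\Pi(Z)\big)+(\tau\bar D-t)^{1/2}Z_1 .
\]
We check \eqref{eq:regular}. Dropping $\Pi(Z)$ changes the normalized trace of
the resolvent by $O(1/(n\eta))$, by interlacing. Replacing $\bar D$ by $D$
changes $Y$ by $O_\prec(n^{-4})$. What remains is
\[
\sqrt{1-\tau}\,D^{1/2}\big(X+\diag(b(d))Z_1\big),\qquad
b(x)=\Big(\frac{\tau-t/x}{1-\tau}\Big)^{1/2}.
\]
Here $\sup|b|+\mathrm{Lip}(b)\le C\Lambda\sqrt\tau\le n^{-1/2+3\gamma/4}$. The
Gram matrix of this matrix is $(1-\tau)\tilde H$ for an extension of the model
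$X_\tau$, in which $x_i^0$ and $x_i^1$ are the rows of $X$ and $Z_1$. By
Proposition \ref{prop:local} and Lemma \ref{lem:stab}(i), w.o.p.\ $Y$ satisfies
$\norm Y\le C$ and \eqref{eq:regular} with $s=s_{\nu_\tau}$. Proposition
\ref{prop:gauss}, applied conditionally on $Y$, gives
$\E T(H^+)^p\to\mathfrak m_p$. \qed

\section{Perturbations of the weights}\label{sec:weights}

\subsection{Diagonal perturbations in the weighted norm}

\begin{lemma}\label{lem:diag}
Let $Y$ be a matrix with dimensions $O(n)$ and $\norm Y\le C$. Let
$0\preceq R\preceq\eta^{-1}I$ and $\omega=\max_k(YRY^\top)_{kk}$. For every
vector $v$,
\begin{equation}\label{eq:diag1}
\norm{Y^\top\diag(v)Y}_R\le C\sqrt{\omega/\eta}\,\norm v .
\end{equation}
If $x$ is a standard vector independent of $(Y,R,M)$, then
\begin{equation}\label{eq:diag2}
\norm{Y^\top\diag(Mx)Y}_R\prec\sqrt{\omega/(n\eta)}\,\norm M .
\end{equation}
\end{lemma}

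\begin{proof}
Put $B=YRY^\top$ and $\mathcal A(v)=R^{1/2}Y^\top\diag(v)YR^{1/2}$. Then
$B\succeq0$ and $\norm B\le C/\eta$. Schur's inequality gives
$\norm{B\circ S}\le\omega\norm S$ for every $S$. Hence
$\norm{\mathcal A(v)}_F^2=v^\top(B\circ B)v\le C\omega\norm v^2/\eta$, which
proves \eqref{eq:diag1}.

Next, $\mathcal A(Mx)=\sum_lx_l\mathcal A(Me_l)$, where $x_l$ are the entries
of $x$, and
\[
\sum_l\mathcal A(Me_l)^2=R^{1/2}Y^\top\big(B\circ(MM^\top)\big)YR^{1/2}
\]
has norm at most $C\omega\norm M^2/\eta$. Symmetrize the moments of the sum
with independent signs, apply Lemma \ref{lem:std}(iii) given $x$, and use
$\norm x_\infty\prec n^{-1/2}$. This proves \eqref{eq:diag2}.
\end{proof}

\subsection{Deleting a row or a column}
The superscript $[i]$ marks quantities refitted without sample $i$. For a fixed
$j$, let $\chi$ be column $j$ of $X$. The superscript $\flat$ marks quantities
refitted without this column, with the same $y$.

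The responses depend on $\chi$, but a change of measure removes this
dependence. Let $\Prob_j$ be the law of $(X,y)$ when $\theta_{*j}$ is replaced
by $0$. By (A2) with $a=0$,
\[
\E_j\big[(\mathrm d\Prob/\mathrm d\Prob_j)^2\mid X\big]
\le\exp\big(K\theta_{*j}^2\norm\chi^2\big).
\]
Hence $\Prob(\Omega)\le C\Prob_j(\Omega)^{1/2}+\Prob(\norm X>C)$ for every
event $\Omega$. Every $\prec$ bound under $\Prob_j$ therefore holds under
$\Prob$. \emph{All estimates involving the deletion of column $j$ are proved
under $\Prob_j$.} Under this law, $\chi$ is a standard vector independent of
$(X^\flat,y)$. Also, $H^\flat$ is $1-1/n$ times the matrix \eqref{eq:H} of a
model in dimension $n-1$, whose mean weight measure we call $\nu^\flat$. By
Lemma \ref{lem:stab}(i), the factor $1-1/n$ is harmless in the local laws
below.

\begin{definition}
A random vector $v\in\R^m$ is \emph{row-linear} (for $i$) if $v_i\prec1$ and
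its other entries form a vector $v_{-i}=\alpha Mx_i+\Otwo$, where $M$ is a
function of the other samples. It is \emph{column-linear} (for $j$) if
$v=\alpha M\chi+\Otwo$, where $M$ is a function of $(X^\flat,y)$. In both cases
$\alpha$ is an arbitrary random scalar and $|\alpha|+\norm M\prec1$.
\end{definition}

By Lemma \ref{lem:std}(ii), $\norm{v_{-i}}_\infty\prec n^{-1/2}$ in the first
case and $\norm v_\infty\prec n^{-1/2}$ in the second. We set $d_i^{[i]}=0$ and
define
\[
p_i=X(H+\lambda)^{-1}x_i,\qquad q_j=X(H+\lambda)^{-1}e_j .
\]

\begin{lemma}\label{lem:loo}
\begin{enumerate}
\item[(i)] $r_i\prec1$, and $d-d^{[i]}$, $p_i$ and $\dot d\circ p_i$ are
row-linear.
\item[(ii)] $\hat\theta_j\prec1$, and $d-d^\flat$, $q_j$ and $\dot d\circ q_j$
are column-linear.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\nabla\cL^{[i]}(\hat\theta)=-r_ix_i$. Integrating the Hessian of
$\cL^{[i]}$ between $\hat\theta^{[i]}$ and $\hat\theta$ gives
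$u_i=x_i^\top\hat\theta^{[i]}-ar_i$ with $0\le a\prec1$. Also
$r_i=\ell'(0,y_i)+a'u_i$ with $0\le a'\le K$. Thus
\[
(1+aa')u_i=x_i^\top\hat\theta^{[i]}-a\ell'(0,y_i)\prec1,
\]
by independence and \eqref{eq:crude}. This proves $r_i\prec1$.

Let $M=X^{[i]}(H^{[i]}+\lambda)^{-1}$ and
$\vartheta=\hat\theta^{[i]}-r_i(H^{[i]}+\lambda)^{-1}x_i$. Since
$\norm{Mx_i}_\infty\prec n^{-1/2}$, the second order Taylor remainder of
$\ell'$ has entries $O_\prec(1/n)$. Therefore
$\nabla\cL^{[i]}(\vartheta)=-r_ix_i+\Otwo$. Strong convexity gives
$\hat\theta=\vartheta+\Otwo$, and so
\[
u_{-i}-u^{[i]}=-r_iMx_i+\Otwo .
\]
Expanding $\ell''$ shows that $d-d^{[i]}$ is row-linear, with matrix
$\diag(\dot d^{[i]})M$. We also get
$\norm{\dot d_{-i}-\dot d^{[i]}}_\infty\prec n^{-1/2}$ and
$\norm{H-H^{[i]}-d_ix_ix_i^\top}\prec n^{-1/2}$. Hence
$w=(H+\lambda)^{-1}x_i$ satisfies
\[
(H^{[i]}+\lambda)w=(1-d_ix_i^\top w)x_i+\Otwo .
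\]
The claims for $p_i=Xw$ and $\dot d\circ p_i$ follow.

(ii) The gradient of $\cL$ at the vector $\hat\theta^\flat$, padded with a
zero, is $(\chi^\top r^\flat)e_j$. Since $\chi^\top r^\flat\prec1$, strong
convexity gives $\hat\theta_j\prec1$. Put
\[
J=(H^\flat+\lambda)^{-1}(X^\flat)^\top D^\flat,\qquad M=I-X^\flat J,\qquad
\vartheta=\hat\theta^\flat-\hat\theta_jJ\chi .
\]
Then $X^\flat\vartheta+\hat\theta_j\chi=u^\flat+\hat\theta_jM\chi$, and
$\norm{M\chi}_\infty\prec n^{-1/2}$. Consider $\cL$ with coordinate $j$ frozen
at $\hat\theta_j$. In the Taylor expansion of its gradient at $\vartheta$, the
terms of order zero and one vanish, so this gradient is $\Otwo$. Hence
$\hat\theta_{-j}=\vartheta+\Otwo$ and
\[
u-u^\flat=\hat\theta_jM\chi+\Otwo .
\]
As before, $d-d^\flat$ is column-linear and
$\norm{\dot d-\dot d^\flat}_\infty\prec n^{-1/2}$. Finally let
$w=(H+\lambda)^{-1}e_j$. The equations $(X^\flat)^\top DXw+\lambda w_{-j}=0$
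give $w_{-j}=-w_jJ\chi+\Otwo$. Thus $q_j=w_jM\chi+\Otwo$, and the remaining
claims follow.
\end{proof}

\subsection{Concentration of the weights}
For measures on $[0,K]$, let
\[
\norm{\nu-\nu'}_*=\sup\Big\{\Big|\int\varphi\dd(\nu-\nu')\Big|:
\norm\varphi_{C^3[0,K]}\le1\Big\}.
\]

\begin{lemma}\label{lem:conc}
Uniformly in $\norm\varphi_{C^3}\le1$, we have
$\int\varphi\dd(\hat\nu-\nu)\prec n^{-1/2}$. Moreover,
$\norm{\nu-\nu^{[i]}}_*+\norm{\nu-\nu^\flat}_*\prec n^{-1/2}$.
\end{lemma}

\begin{proof}
Let $v=(d-d^{[i]})_{-i}$. Row-linearity and Lemma \ref{lem:std}(ii) give
\[
n\int\varphi\dd(\hat\nu-\hat\nu^{[i]})
=\varphi(d_i)+\sum_{k\ne i}\varphi'(d_k^{[i]})v_k+O(\norm v^2)\prec1 .
\]
This bounds $\norm{\nu-\nu^{[i]}}_*$. It also shows that, when the samples are
revealed one at a time, the martingale increments of $\int\varphi\dd\hat\nu$
have $L^p$ norm $O(n^{-1+\eps})$ for every $p$. Burkholder's inequality gives
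the first claim. Apply that claim both to the model and to the column-deleted
model, and use $\norm{d-d^\flat}_\infty\prec n^{-1/2}$. All three bounds hold
under $\Prob$, and together they bound $\norm{\nu-\nu^\flat}_*$.
\end{proof}

By Lemma \ref{lem:stab}(iii), it follows that
$\cB_\kappa(\nu)\subset\cB_{\kappa/2}(\nu^{[i]})\cap\cB_{\kappa/2}(\nu^\flat)$
for large $n$.

\section{Proofs of the estimates in Section \ref{sec:univ}}\label{sec:est}

\subsection{Proof of Proposition \ref{prop:local}}
Write $\hat s=n^{-1}\tr\tilde G$ and $R=R_\eta(\tilde H)$. Let
$\mathsf P(\eta_0)$ be the statement that
\begin{equation}\label{eq:apriori}
\max_k\tilde x_k^\top R\tilde x_k+\frac{\tr R}n+\frac1{\im\hat s}\prec1
\quad\text{for }E\in\cB_\kappa,\ \eta\in[\eta_0,1],
\end{equation}
for \emph{all} $K$, $\kappa$ and extended models. The statement $\mathsf P(1)$
holds because $\norm{\tilde H}+\max_k\norm{\tilde x_k}\le C$ w.o.p.

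Fix $\eps>0$ much smaller than $\gamma$. Assume $\mathsf P(\eta_0)$, and let
$\eta\ge\eta_1:=\max(\eta_0n^{-\eps},n^{-1+\gamma})$. By Lemma \ref{lem:R}(i)
and the monotonicity of $\eta\im\hat s$, the left side of \eqref{eq:apriori} is
$O_\prec(n^\eps)$. The same holds for the extended model without sample $i$,
since $E\in\cB_{\kappa/2}(\nu^{[i]})$. Denote its matrices by
$\tilde H^{[i]},\tilde G^{[i]},R^{[i]}$.

Let $\tilde H^{(i)}=\tilde H-d_i\tilde x_i\tilde x_i^\top$, with resolvent
$\tilde G^{(i)}$. This matrix still depends on sample $i$ through the weights.
By Lemma \ref{lem:loo}(i),
\[
\tilde H^{(i)}-\tilde H^{[i]}=\sum_{k\ne i}(d_k-d_k^{[i]})\,
\tilde x_k^{[i]}(\tilde x_k^{[i]})^\top+\Xi,\qquad
\norm\Xi\prec\beta n^{-1/2},
\]
where $\Xi$ accounts for the change of $b(d_k)$. Apply \eqref{eq:diag2} to the
linear part of $d-d^{[i]}$ and \eqref{eq:diag1} to its remainder, both with
$\omega\prec n^\eps$. This gives
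\begin{equation}\label{eq:key}
\norm{\tilde H^{(i)}-\tilde H^{[i]}}_{R^{[i]}}\prec n^\eps\Psi .
\end{equation}

The vectors $x_i^0,x_i^1$ are independent of $\tilde H^{[i]}$, and
$\norm{\tilde G^{[i]}}_F^2\le\tr R^{[i]}/\eta$. Lemma \ref{lem:std}(ii) gives
$(x_i^a)^\top R^{[i]}x_i^a\prec n^\eps$ for $a=0,1$, and then
\[
\tilde x_i^\top\tilde G^{[i]}\tilde x_i
=n^{-1}\tr\tilde G^{[i]}+O_\prec(n^\eps\Psi).
\]
By \eqref{eq:key} and Lemma \ref{lem:R}(ii), we may replace $\tilde G^{[i]}$ by
$\tilde G^{(i)}$ on both sides at a cost $O_\prec(n^{2\eps}\Psi)$. By
interlacing, $|\tr\tilde G^{(i)}-\tr\tilde G|\le C/\eta$. Hence
\begin{equation}\label{eq:Qi}
Q_i:=\tilde x_i^\top\tilde G^{(i)}\tilde x_i=\hat s+O_\prec(n^{2\eps}\Psi).
\end{equation}

The Sherman--Morrison formula gives
$\tilde x_i^\top\tilde G\tilde x_i=Q_i/(1+d_iQ_i)$, and therefore
\[
1+z\hat s=\frac1n\tr(\tilde H\tilde G)=\frac1n\sum_i\frac{d_iQ_i}{1+d_iQ_i}.
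\]
For real $x$ we have $|1+x\hat s|^{-1}\le|\hat s|/\im\hat s\prec n^{2\eps}$.
Inserting \eqref{eq:Qi} and dividing by $\hat s$ gives
$g_{\hat\nu}(\hat s)=z+O_\prec(n^{C\eps}\Psi)$, with an absolute constant $C$.
Apply Lemma \ref{lem:conc} to the functions $x\mapsto x/(1+xw)$, with $w$ in a
fine net of $\{\im w\ge n^{-2\eps},\ |w|\le n^{2\eps}\}$. As
$\Psi\ge n^{-1/2}$, this allows us to replace $\hat\nu$ by $\nu$. Lemma
\ref{lem:stab}(ii) and \eqref{eq:Qi} now give
\begin{equation}\label{eq:closed}
|\hat s-s|+\max_i|Q_i-s|\prec n^{C\eps}\Psi .
\end{equation}

Since $c\le\im s\le|s|\le C$, this is the asserted bound up to the factor
$n^{C\eps}$. It shows that $|\hat s|$, $1/\im\hat s$ and
$|\tilde x_i^\top\tilde G\tilde x_i|$ are bounded w.o.p.\ for all
$\eta\in[\eta_1,1]$. Lemma \ref{lem:R}(i) then gives $\mathsf P(\eta_1)$. After
at most $\lceil1/\eps\rceil$ steps, \eqref{eq:closed} holds down to
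$n^{-1+\gamma}$. As $\eps$ is arbitrary, the proof is complete. \qed

\subsection{Proof of Theorem \ref{thm:local}}
The bound on $x_i^\top Gx_i$ is Proposition \ref{prop:local} with $b=0$ and
$\Psi=(n\eta)^{-1/2}$. Fix $j$, and put
\[
H^\sharp=(X^\flat)^\top DX^\flat,\qquad w=(X^\flat)^\top D\chi,\qquad
w_0=(X^\flat)^\top D^\flat\chi .
\]
Let $G^\sharp,G^\flat$ be the resolvents of $H^\sharp,H^\flat$, and let
$R^\flat=R_\eta(H^\flat)$. The Schur complement formula reads
\begin{equation}\label{eq:schur}
\begin{split}
G_{jj}^{-1}&=\chi^\top D\chi-z-w^\top G^\sharp w,\\
G&=G^\sharp\oplus0+G_{jj}(G^\sharp w-e_j)(G^\sharp w-e_j)^\top .
\end{split}
\end{equation}
Proposition \ref{prop:local} and \eqref{eq:apriori} apply to $H^\flat$. Lemmas
\ref{lem:diag}, \ref{lem:loo}(ii) and \ref{lem:std}(ii) therefore give
\begin{equation}\label{eq:col}
\norm{H^\sharp-H^\flat}_{R^\flat}\prec\Psi,\qquad
w_0^\top R^\flat w_0\prec1,\qquad
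\norm{(R^\flat)^{1/2}(w-w_0)}\prec\Psi ,
\end{equation}
where the last bound uses $\norm{w-w_0}\prec n^{-1/2}$. By Lemmas
\ref{lem:R}(ii) and \ref{lem:std}(ii),
\[
w^\top G^\sharp w=w_0^\top G^\flat w_0+O_\prec(\Psi)
=\frac1n\sum_k(d_k^\flat)^2(x_k^\flat)^\top G^\flat x_k^\flat+O_\prec(\Psi).
\]
Likewise $\chi^\top D\chi=n^{-1}\sum_kd_k^\flat+O_\prec(n^{-1/2})$. Using
Proposition \ref{prop:local} for $H^\flat$, and then Lemmas \ref{lem:conc} and
\ref{lem:stab}(iii), we find
\[
G_{jj}^{-1}=-z+\int\Big(x-\frac{x^2s}{1+xs}\Big)\nu(\mathrm dx)+O_\prec(\Psi)
=\frac1s+O_\prec(\Psi).
\]
This proves the local law. If $Hv=\mu v$ with $\norm v=1$, then
$(a^\top v)^2\le\eta\im a^\top G(\mu+\ii\eta)a$ for every real vector $a$. Take
$a=e_j$ or $a=x_i$, and $\eta=n^{-1+\gamma}$ with $\gamma$ arbitrarily small.
\qed

\subsection{Proof of Proposition \ref{prop:der}}
We first transfer the weighted bounds from the deleted models to $H$ itself.

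\begin{lemma}\label{lem:micro}
Let $E\in\cB_\kappa$ and $R=R_{1/n}(H)$. Then
$\tr R/n+\max_kx_k^\top Rx_k+\max_jR_{jj}\prec1$. If $v$ is row-linear or
column-linear, then $\norm{X^\top\diag(v)X}_R\prec1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:R}(i), it suffices to prove the claims for $R_\eta(H)$, where
$\eta=n^{-1+\gamma}$ and $\gamma$ is arbitrary. The first claim then follows
from Theorem \ref{thm:local} and Lemma \ref{lem:R}(i).

Consider $z=E+\ii\eta'$ with $\eta'\in[\eta,1]$, and keep $R^{[i]},R^\flat$ at
scale $\eta$. We have
\[
G=G^{(i)}-\frac{d_i}{1+d_iQ_i}\,G^{(i)}x_ix_i^\top G^{(i)},
\]
and the scalar factor is bounded by \eqref{eq:closed}. By \eqref{eq:key}, Lemma
\ref{lem:R}(ii) and $x_i^\top R^{[i]}x_i\prec1$, we get
$|a^\top Ga|\prec a^\top R^{[i]}a$, simultaneously for all real $a$. In the
same way, \eqref{eq:schur} and \eqref{eq:col} give
$|a^\top Ga|\prec a^\top(R^\flat\oplus1)a$. Lemma \ref{lem:R}(i) shows that
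w.o.p.
\[
R_\eta(H)\preceq n^\eps R^{[i]},\qquad
R_\eta(H)\preceq n^\eps(R^\flat\oplus1).
\]

If $v$ is row-linear, then
$\norm{\sum_{k\ne i}v_kx_kx_k^\top}_{R^{[i]}}\prec\Psi$ by Lemma
\ref{lem:diag}, and the term $v_ix_ix_i^\top$ is covered by the first claim. If
$v$ is column-linear, the blocks of $X^\top\diag(v)X$ are
\[
(X^\flat)^\top\diag(v)X^\flat,\qquad(X^\flat)^\top(v\circ\chi),\qquad
\chi^\top\diag(v)\chi .
\]
With the weight $R^\flat\oplus1$, the first is $O_\prec(\Psi)$ by Lemma
\ref{lem:diag}. So are the other two, because
$\norm{v\circ\chi}\prec n^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:der}]
In this proof, superscripts $(k)$ denote derivatives in $\sigma$.
Differentiate the relations $u=X\hat\theta$, $r=\ell'(u,y)$, $d=\ell''(u,y)$ and
$X^\top r+\lambda\hat\theta=0$. For $1\le k\le4$, with all quantities evaluated
at $\sigma$,
\begin{equation}\label{eq:rec}
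\begin{split}
u^{(k)}&=X\hat\theta^{(k)}+k\hat\theta_j^{(k-1)}e_i,\\
r^{(k)}&=d\circ u^{(k)}+S_k,\qquad d^{(k)}=\dot d\circ u^{(k)}+S_k',\\
(H+\lambda)\hat\theta^{(k)}&=-kd_i\hat\theta_j^{(k-1)}x_i-kr_i^{(k-1)}e_j-X^\top S_k .
\end{split}
\end{equation}
Here $S_1=S_1'=0$. For $k\ge2$, both $S_k$ and $S_k'$ are finite sums of
entrywise products of a bounded vector with at least two factors from
$u^{(1)},\dots,u^{(k-1)}$. As $\lambda\ge n^{-10}$, these equations and Lemma
\ref{lem:R}(iii) give the polynomial bounds.

For $k=1$ they give
$\norm{\hat\theta^{(1)}}+\norm{r^{(1)}}\le C\Lambda(|\hat\theta_j|+|r_i|)$
w.o.p. By Lemma \ref{lem:loo} and Gr\"onwall's inequality,
$|\hat\theta_j|+|r_i|\prec1$ on $|\sigma|\le\sigma_n$. Induction on $k$ now
yields
\begin{equation}\label{eq:l2der}
\sup_{|\sigma|\le\sigma_n}\big(\norm{\hat\theta^{(k)}}+\norm{u^{(k)}}
+\norm{r^{(k)}}+\norm{d^{(k)}}\big)\prec1,\qquad1\le k\le4 .
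\end{equation}
This proves the first bound of the proposition.

At $\sigma=0$, we claim that $u^{(k)}$ is a linear combination of $e_i,p_i,q_j$
with coefficients $O_\prec(1)$, up to $\Otwo$. Suppose this holds for all lower
orders. By Lemma \ref{lem:loo}, the lower derivatives of $u$ have entries
$O_\prec(n^{-1/2})$ outside position $i$. Hence $S_k$ and $S_k'$ have entries
$O_\prec(1/n)$ there, so both have the form $O_\prec(1)e_i+\Otwo$. In
particular $X^\top S_k=O_\prec(1)x_i+\Otwo$, and \eqref{eq:rec} proves the
claim.

It follows that $d^{(k)}(0)$ is such a combination of $e_i$, $\dot d\circ p_i$
and $\dot d\circ q_j$, up to $\Otwo$. By \eqref{eq:l2der},
$d^{(k)}(\sigma)=d^{(k)}(0)+\Otwo$ for $k\le3$, uniformly in
$|\sigma|\le\sigma_n$. Now let $X,x_i$ and $R=R_{1/n}(H(0))$ be taken at
$\sigma=0$. Then
\[
H(\sigma)=X^\top\diag(d(\sigma))X
+\sigma d_i(\sigma)(x_ie_j^\top+e_jx_i^\top)+\sigma^2d_i(\sigma)e_je_j^\top .
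\]
Lemmas \ref{lem:loo} and \ref{lem:micro}, with \eqref{eq:diag1} for the
remainders, give
\[
\sup_{|\sigma|\le\sigma_n}\norm{H^{(k)}(\sigma)}_R\prec1,\qquad k=1,2,3 .
\]
In particular $\norm{H(\sigma)-H(0)}_R\prec\sigma_n$, so
$R_{1/n}(H(\sigma))\preceq C(\log n)R$ by Lemma \ref{lem:R}(ii). The chain rule
and Lemma \ref{lem:R}(iii) complete the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:gauss}}
We use the following result, stated at energy zero. The GOE matrix $W$ is
normalized by $\E W_{ab}^2=(1+\delta_{ab})/n$.

\begin{theorem}[{\cite[Theorem 2.2]{LSY}}]\label{thm:lsy}
Fix $\eps>0$, and let $n^{-1+\eps}\le\eta_*\le\eta^*\le n^{-\eps}$ and
$n^\eps\eta_*\le t'\le n^{-\eps}(\eta^*)^2$. Let $V$ be a deterministic
diagonal matrix with $\norm V\le C$ such that $s_V=n^{-1}\tr G_V$ satisfies
\[
c\le\im s_V(x+\ii\eta)\le C\qquad
\text{for }|x|\le\eta^*,\ \eta_*\le\eta\le10 .
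\]
Let $w(z)$ be the unique solution in $\C_+$ of $w=s_V(z+t'w)$, and let
$\rho_{\rm fc}=\pi^{-1}\lim_{\eta\downarrow0}\im w(\ii\eta)$. Then every
correlation function of the eigenvalues of $n\rho_{\rm fc}(V+\sqrt{t'}W)$
converges to that of $\Sine$, when tested against functions in $C_c^\infty$.
\end{theorem}

This holds for every admissible sequence of matrices $V$, so the convergence is
uniform in $V$.

\medskip\noindent(\textbf{Step 1}: a congruence).
By rotation invariance of $Z$, assume $Y^\top Y=\diag(\upsilon_a)$. Put
$\Delta=Y^\top Y-E$ and $S=Y^\top Z+Z^\top Y$. The columns of $Y$ are
orthogonal, so $S_{ab}=\sqrt{\upsilon_a+\upsilon_b}\,W_{ab}$ for a GOE matrix
$W$, on a possibly enlarged probability space. Define
\[
B_{ab}=\frac{W_{ab}}{\sqrt{\upsilon_a+\upsilon_b}+\sqrt{2E}},
\qquad\text{so that}\qquad S=\sqrt{2E}\,W+\Delta B+B\Delta .
\]
The norms of $Z,S,W,B$ are bounded w.o.p. Let
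$H_t=(Y+\sqrt tZ)^\top(Y+\sqrt tZ)$. Expanding the product gives, in operator
norm,
\begin{equation}\label{eq:cong}
(I-\sqrt tB)(H_t-E)(I-\sqrt tB)=\Delta+\sqrt{2Et}\,W+t\Theta+O(t^{3/2}),
\end{equation}
where $\Theta=Z^\top Z-BS-SB+B\Delta B$. By Ostrowski's theorem
\cite[Theorem 4.5.9]{HJ}, the congruence multiplies each ordered eigenvalue of
$H_t-E$ by a factor between the extreme eigenvalues of $(I-\sqrt tB)^2$, that
is, by $1+O(\sqrt t)$.

\medskip\noindent(\textbf{Step 2}: the term $t\Theta$ acts as a shift).
The matrix $\E\Theta$ is diagonal, with entries $h(\upsilon_a)+O(1/n)$, where
\[
h(x)=\frac mn+\frac1n\sum_b\bigg[
\frac{\upsilon_b-E}{(\sqrt{x+\upsilon_b}+\sqrt{2E})^2}
-\frac{2\sqrt{x+\upsilon_b}}{\sqrt{x+\upsilon_b}+\sqrt{2E}}\bigg].
\]
The function $h$ is bounded and Lipschitz on $x\ge E/2$. Let $h_0=h(E)$, and
let $P$ project onto the coordinates with $|\upsilon_a-E|\le t^{1/3}$. By
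\eqref{eq:regular}, $P$ has rank at most $Cnt^{1/3}$.

For a fixed unit vector $v$, the vector $(Zv,Bv,Sv)$ is centered Gaussian with
covariance at most $(C/n)I$. The Hanson--Wright inequality gives
\[
\Prob\big(|v^\top(\Theta-\E\Theta)v|>x\big)\le2e^{-cnx^2},\qquad0<x\le1 .
\]
Take $x=C't^{1/6}$ with $C'$ large, and a union bound over a $1/4$-net of the
unit sphere in the range of $P$. We obtain
$\norm{P(\Theta-h_0)P}\le Ct^{1/6}$ w.o.p.

For $\sigma\in[0,1]$, let
$M_\sigma=\Delta+th_0+\sqrt{2Et}\,W+\sigma t(\Theta-h_0)$. Suppose $v$ is a
unit eigenvector of $M_\sigma$ with eigenvalue in $[-\sqrt t,\sqrt t]$. Then
$\norm{\Delta v}\le C\sqrt t$, so $\norm{P^\perp v}\le Ct^{1/6}$ and
$|v^\top(\Theta-h_0)v|\le Ct^{1/6}$. By first order perturbation theory, each
ordered eigenvalue of $M_\sigma$ has derivative $O(t^{7/6})$ at almost every
$\sigma$ for which it lies in this interval.

Combine this with \eqref{eq:cong}. W.o.p., if an ordered eigenvalue of either
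$H_t-E$ or $M_0$ is $O(1/n)$, then it differs from the corresponding eigenvalue
of the other matrix by $O(t^{7/6})=O(n^{-21/20})$. Hence w.o.p.
\begin{equation}\label{eq:TM}
|T(H_t)-T(M_0+E)|\le Cn^{-1/20}\,
\#\{\text{eigenvalues of $M_0$ in }[-C/n,C/n]\}.
\end{equation}

\medskip\noindent(\textbf{Step 3}: conclusion).
Apply Theorem \ref{thm:lsy} with $V=\Delta+th_0$, $t'=2Et$,
$\eta_*=n^{-1+\gamma}$ and $\eta^*=n^{-1/10}$. The bounds on $\im s_V$ follow
from \eqref{eq:regular} and Lemma \ref{lem:stab}(i) when $\eta\le1/2$, and from
$\norm V\le C$ otherwise. For $0<\eta\le t$, the same two facts show that
$w\mapsto s_V(\ii\eta+t'w)$ maps the disc $|w-s(E)|\le2n^{-\gamma/8}$ into
itself. By Brouwer's theorem and uniqueness, $w(\ii\eta)$ lies in this disc.
Thus $\rho_{\rm fc}=\rho_0+o(1)$.

Theorem \ref{thm:lsy} now gives $\E T(M_0+E)^p\to\mathfrak m_p$, and it bounds
all moments of the count in \eqref{eq:TM}. Since $|T|\le Cn$ always,
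\eqref{eq:TM} completes the proof. \qed

\section{Proofs for Section \ref{sec:app}}\label{sec:appproof}

\subsection{Proof of Theorem \ref{thm:ratio}}
It suffices to argue along subsequences on which $\nu$ converges weakly. By
\eqref{eq:tight}, the limit has no atom at zero. The associated spectral
measure therefore gives mass $\lim N/n$ to $(0,\infty)$. The set
$[\kappa,\infty)\setminus\cB_\kappa$ has $\rho$-mass at most $C\kappa$. Given
$\eps>0$, weak continuity thus provides $\kappa>0$ such that, for large $n$,
\begin{equation}\label{eq:mass}
(1-\eps)N\le n\int_{\cB_\kappa}\rho(E)\dd E\le N .
\end{equation}

For $L\ge1$, let
\[
A_L(E)=\frac1L\sum_{a\le N}\varphi(\mathfrak r_a)\,
\mathbf 1\{0\le n\rho(E)(\mu_a-E)\le L\}.
\]
The corresponding functional of point configurations is almost surely
continuous at $\Sine$, which is simple and unbounded in both directions. Apply
Theorem \ref{thm:univ} with $\delta=1/2$. It gives convergence in law of
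$A_L(E)$ and a bound on its second moment, uniformly in
$E\in\cB_\kappa\setminus\cE_n$. By the ergodic theorem for $\Sine$,
\[
\lim_{L\to\infty}\limsup_{n\to\infty}\sup_{E\in\cB_\kappa\setminus\cE_n}
\E|A_L(E)-c_\varphi|=0 .
\]
On $\cB_\kappa\cap\cE_n$, Theorem \ref{thm:local} gives
$\E|A_L(E)|\le n^{1/4}$.

Now integrate over $E$. We have
$n\int_{\cB_\kappa}\rho A_L\dd E=\sum_{a\le N}\omega_a\varphi(\mathfrak r_a)$,
with weights $\omega_a$ that do not depend on $\varphi$. Since $\rho$ is
Lipschitz near $\cB_\kappa$, they satisfy $0\le\omega_a\le1+o(1)$. By
\eqref{eq:mass}, for large $L$ and then large $n$,
\[
\E\Big|\frac1N\sum_{a\le N}\omega_a\varphi(\mathfrak r_a)-c_\varphi\Big|\le C\eps .
\]
The case $\varphi=1$ gives $\E\sum_{a\le N}|1-\omega_a|\le C\eps N$. We may
therefore remove the weights, and \eqref{eq:lln} follows. \qed

\subsection{Proof of Theorem \ref{thm:logit}}
Let $L=(\log n)^{2/3}$. We first show that $\norm{X\hat\theta}_\infty\le L$
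with probability tending to one. In both cases $\norm{\hat\theta}\le C_0\sqrt n$
with probability tending to one; in case (1) this follows from
$\cL(\hat\theta)\le\cL(0)$.

We claim that w.o.p.\ every $\cL^{[i]}$ is $c$-strongly convex on the ball of
radius $2C_0\sqrt n$. This is clear in case (1). In case (2), each $\theta$ in
the ball has $\norm{X\theta}^2\le Cn$, so $|x_k^\top\theta|\le\sqrt{C/\eps}$
for all but $\eps n$ indices $k$. For a small constant $\eps$, Lemma
\ref{lem:std}(i) and a union bound show that every matrix obtained by deleting
at most $\eps n+1$ rows of $X$ has smallest singular value at least $c$. This
proves the claim.

Since $\norm{\nabla\cL^{[i]}(\hat\theta)}\le\norm{x_i}\le C$, the function
$\cL^{[i]}$ has a unique minimizer $\hat\theta^{[i]}$, at distance $O(1)$ from
$\hat\theta$. This minimizer is independent of $x_i$. When its norm is at most
$2C_0\sqrt n$, the conditional probability that
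$|x_i^\top\hat\theta^{[i]}|>L/2$ is at most $2e^{-cL^2}$. A union bound over
$i$ gives the bound on $\norm{X\hat\theta}_\infty$.

Choose a smooth convex function $\phi$ that vanishes on $[-L,L]$, has
$\phi''=1$ outside $[-L-1,L+1]$, and has derivatives of orders two to six
bounded uniformly in $n$. The loss $\ell(u,y)+\phi(u)$ satisfies (A3) with
$\Lambda=4e^{L+1}=n^{o(1)}$ and a larger $K$. When
$\norm{X\hat\theta}_\infty\le L$, the vector $\hat\theta$ also minimizes the
modified objective, and the two Hessians agree. Finally,
$\norm{X\hat\theta}^2\le Cn$ with probability tending to one. By
exchangeability, $\Prob(|u_1|>a)\le C/a^2+o(1)$ in the modified model, which
gives \eqref{eq:tight}. Theorem \ref{thm:ratio} now applies. \qed

\appendix
\section{Auxiliary results}\label{sec:aux}

\begin{lemma}\label{lem:std}
\begin{enumerate}
\item[(i)] \textup{\cite{Ver,RV}} Consider a rectangular or symmetric matrix
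with dimensions $O(n)$ whose entries are independent up to symmetry, centered,
and of sub-Gaussian norm $O(n^{-1/2})$. Its norm is at most $C$ with
probability at least $1-Ce^{-n}$. If $X$ satisfies (A1) and $m\ge(1+c)n$, its
smallest singular value is at least $c'$ with probability at least
$1-2e^{-c'n}$, where $c'=c'(c,K)>0$.
\item[(ii)] \textup{(Hoeffding and Hanson--Wright, \cite{Ver})} If $x$ is
standard and independent of $a$ and $B$, then $a^\top x\prec\norm a/\sqrt n$
and $x^\top Bx-\tr B/n\prec\norm B_F/n$. In particular
$x^\top Bx\prec\tr B/n$ for $B\succeq0$.
\item[(iii)] \textup{\cite{Tro}} For deterministic symmetric $n\times n$
matrices $A_l$ and independent uniform signs $\epsilon_l$,
\[
\Prob\Big(\Big\lVert\sum_l\epsilon_lA_l\Big\rVert\ge x\Big)
\le2n\exp\Big(-\frac{x^2}{2\norm{\sum_lA_l^2}}\Big).
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:stab}
Let $\nu,\nu'$ be measures on $[0,K]$ of mass at most $K$. There are $c,C>0$,
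depending only on $K$ and $\kappa$, with the following properties. Let
$E\in\cB_\kappa(\nu)$ and
$\mathcal D=\{z:|\operatorname{Re}z-E|\le c,\ 0\le\im z\le10\}$.
\begin{enumerate}
\item[(i)] $E\le C$. On $\mathcal D$, the function $s=s_\nu$ is $C$-Lipschitz
and $c\le\im s\le|s|\le C$.
\item[(ii)] If $z\in\mathcal D$, $w\in\C_+$ and
$|g_\nu(w)-z|\,|w|^2\le c\im w$, then $|w-s(z)|\le C|w|\,|g_\nu(w)-z|$.
\item[(iii)] If $\norm{\nu-\nu'}_*\le c$, then
$|s_{\nu'}-s_\nu|\le C\norm{\nu-\nu'}_*$ on $\mathcal D$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w\in\C_+$, put $h_w(x)=xw/(1+xw)$ and $a(w)=1-\int|h_w|^2\dd\nu$. Then
$\im h_w=x\im w/|1+xw|^2\ge0$ and $|1+xw|\ge\im w/|w|$. With $g=g_\nu$, direct
computation gives
\begin{gather*}
1+wg(w)=\int h_w\dd\nu,\qquad a(w)=\frac{|w|^2\im g(w)}{\im w},\\
g(w)-g(w')=\frac{w-w'}{ww'}\Big(1-\int h_wh_{w'}\dd\nu\Big).
\end{gather*}
Twice the real part of the last bracket equals
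$a(w)+a(w')+\int|h_w-\overline{h_{w'}}|^2\dd\nu$. Therefore
\begin{equation}\label{eq:stab}
|w-w'|\Big(a(w)+a(w')+\int(\im h_w)^2\dd\nu\Big)\le2|ww'|\,|g(w)-g(w')| .
\end{equation}

(i) For $z\in\C_+$ we have $a(s(z))\ge0$. The first identity and the
Cauchy--Schwarz inequality give $|s(z)|\le(1+\sqrt K)/|z|$. In particular
$E\le C$. At $w=s(E)$ we have $a(w)=0$ and $|h_w(x)|\le Cx$, so
$\int x^2\dd\nu\ge c$. Hence $\int(\im h_w)^2\dd\nu$ is bounded below whenever
$\im w$ is bounded below and $|w|$ is bounded.

Now \eqref{eq:stab} with $w=s(E)$ gives $|s(z)-s(E)|\le C|z-E|$ on
$\mathcal D$, first for $\im z>0$ and then by continuity. So $\im s$ is bounded
below near $E$, and on all of $\mathcal D$ by the monotonicity of
$\eta\im s(x+\ii\eta)$ in $\eta$. Applying \eqref{eq:stab} to two points of
$\mathcal D$ gives the Lipschitz bound.

(ii) The hypothesis gives $a(w)\ge-c$. For small $c$, apply \eqref{eq:stab} to
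the pair $(s(z),w)$.

(iii) Let $\im z>0$, and apply \eqref{eq:stab} for the measure $\nu'$, with
$w=s_\nu(z)$ and $w'=s_{\nu'}(z)$. By (i), replacing $\nu$ by $\nu'$ changes
$g(w)$, $a(w)$ and $\int(\im h_w)^2$ by $O(\norm{\nu-\nu'}_*)$. For the measure
$\nu'$ we also have $a(w')\ge0$ and $|w'|\le C$. This proves the claim for
$\im z>0$, and continuity extends it to the real axis.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AMS} K. Asgari, A. Montanari and B. Saeed, Local minima of the
empirical risk in high dimension: general theorems and convex examples,
arXiv:2502.01953.

\bibitem{BGK} N. P. Baskerville, D. Granziol and J. P. Keating, Appearance of
random matrix theory in deep learning, \emph{Physica A} 590 (2022);
arXiv:2102.06740.

\bibitem{BKMNG} N. P. Baskerville, J. P. Keating, F. Mezzadri, J. Najnudel and
D. Granziol, Universal characteristics of deep neural network loss surfaces
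from random matrix theory, \emph{J. Phys. A} 55 (2022); arXiv:2205.08601.

\bibitem{BKY} R. Bauerschmidt, A. Knowles and H.-T. Yau, Local semicircle law
for random regular graphs, \emph{Comm. Pure Appl. Math.} 70 (2017).

\bibitem{BM} M. Bayati and A. Montanari, The dynamics of message passing on
dense graphs, with applications to compressed sensing, \emph{IEEE Trans.
Inform. Theory} 57 (2011).

\bibitem{BGHJ} G. Ben Arous, R. Gheissari, J. Huang and A. Jagannath, Local
geometry of high-dimensional mixture models: effective spectral theory and
dynamical transitions, arXiv:2502.15655.

\bibitem{Bol} E. Bolthausen, An iterative construction of solutions of the TAP
equations for the Sherrington--Kirkpatrick model, \emph{Comm. Math. Phys.} 325
(2014).

\bibitem{BY} P. Bourgade and H.-T. Yau, The eigenvector moment flow and local
quantum unique ergodicity, \emph{Comm. Math. Phys.} 350 (2017).

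\bibitem{CES} G. Cipolloni, L. Erd\H os and D. Schr\"oder, Optimal
multi-resolvent local laws for Wigner matrices, \emph{Electron. J. Probab.} 27
(2022).

\bibitem{ElK} N. El Karoui, On the impact of predictor geometry on the
performance on high-dimensional ridge-regularized generalized robust regression
estimators, \emph{Probab. Theory Related Fields} 170 (2018).

\bibitem{ESYY} L. Erd\H os, B. Schlein, H.-T. Yau and J. Yin, The local
relaxation flow approach to universality of the local statistics for random
matrices, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 48 (2012).

\bibitem{EY} L. Erd\H os and H.-T. Yau, \emph{A Dynamical Approach to Random
Matrix Theory}, American Mathematical Society, 2017.

\bibitem{FMPW} Z. Fan, R. Ma, E. Paquette and Z. Wang, Anisotropic local law
for non-separable sample covariance matrices, arXiv:2602.17960.

\bibitem{Han} Q. Han, Entrywise dynamics and universality of general first
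order methods, arXiv preprint, 2024.

\bibitem{HJ} R. A. Horn and C. R. Johnson, \emph{Matrix Analysis}, 2nd ed.,
Cambridge University Press, 2013.

\bibitem{KY} A. Knowles and J. Yin, Anisotropic local laws for random matrices,
\emph{Probab. Theory Related Fields} 169 (2017).

\bibitem{LSY} B. Landon, P. Sosoe and H.-T. Yau, Fixed energy universality of
Dyson Brownian motion, \emph{Adv. Math.} 346 (2019); arXiv:1609.09011.

\bibitem{LM} Z. Liao and M. W. Mahoney, Hessian eigenspectra of more realistic
nonlinear models, \emph{NeurIPS} (2021); arXiv:2103.01519.

\bibitem{MM} R. Ma and T. Misiakiewicz, The anisotropic local law for sample
covariance matrices under quadratic-form concentration, arXiv:2609.09440.

\bibitem{Meh} M. L. Mehta, \emph{Random Matrices}, 3rd ed., Elsevier, 2004.

\bibitem{MW} A. Montanari and Z. Wang, Phase transitions for feature learning
in neural networks, arXiv:2602.01434.

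\bibitem{PY} N. S. Pillai and J. Yin, Universality of covariance matrices,
\emph{Ann. Appl. Probab.} 24 (2014).

\bibitem{RV} M. Rudelson and R. Vershynin, Smallest singular value of a random
rectangular matrix, \emph{Comm. Pure Appl. Math.} 62 (2009).

\bibitem{SB} J. W. Silverstein and Z. D. Bai, On the empirical distribution of
eigenvalues of a class of large dimensional random matrices,
\emph{J. Multivariate Anal.} 54 (1995).

\bibitem{SCh} J. W. Silverstein and S.-I. Choi, Analysis of the limiting
spectral distribution of large dimensional random matrices,
\emph{J. Multivariate Anal.} 54 (1995).

\bibitem{SC} P. Sur and E. J. Cand\`es, A modern maximum-likelihood theory for
high-dimensional logistic regression, \emph{Proc. Natl. Acad. Sci. USA} 116
(2019).

\bibitem{TV} T. Tao and V. Vu, Random covariance matrices: universality of
local statistics of eigenvalues, \emph{Ann. Probab.} 40 (2012).

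\bibitem{Tro} J. A. Tropp, User-friendly tail bounds for sums of random
matrices, \emph{Found. Comput. Math.} 12 (2012).

\bibitem{Ver} R. Vershynin, \emph{High-Dimensional Probability}, Cambridge
University Press, 2018.

\bibitem{Yang} K. Yang, Local correlation and gap statistics under Dyson
Brownian motion for covariance matrices, arXiv:1705.00126.

\end{thebibliography}
\end{document}
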